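\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\vev#1{\langle #1\rangle}
\def\d{\partial}
\def\E{{\mathbb E}}
\def\x{{\bf x}}
\def\CD{{\cal D}}
\def\Div{{\rm div}\,}
\def\sect#1{\bigskip\noindent{\bf #1}}
\begin{document}

\centerline{\LARGE An Unconditional Three Point Formula}
\bigskip
\centerline{\LARGE for Strained 2d Turbulence with White Forcing.}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Abstract.\\
We prove Bernard's exact formula for the third order velocity structure function, with no
hypothesis on the solution, for a two dimensional fluid driven by white noise of arbitrary
strength in the presence of a uniform strain. The strain rate is an explicit functional of the
noise. It has bounded moments and depends neither on viscosity nor on friction. The formula holds
at every separation, with an explicit error, down to zero viscosity and zero friction. We also show
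that quadrupolar anisotropy survives in the direct cascade.
\bigskip

This note proves the three point formula of ref.\cite{B} for actual solutions of the randomly
forced Navier--Stokes and Euler equations. The result is eq.(\ref{main}), which follows from the
bounds (\ref{bounds}). No parameter of the model has to grow with the Reynolds number, so the
direct cascade is infinitely long and the vorticity is unbounded. The price is a uniform strain,
which we impose. The problem without strain remains open.

\sect{Flux laws and their hypotheses.}
In Kraichnan's theory \cite{K}, energy injected at rate $\epsilon$ moves to large scales and
enstrophy injected at rate $\eta$ moves to small scales. The longitudinal three point function
should then equal $\frac32\epsilon r$ above the injection scale and $\frac18\eta r^3$ below it
\cite{B,LY}. Bernard joined the two laws in one formula. He assumed (i) that velocity correlations
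have an inviscid limit, (ii) that structure functions become stationary, and (iii) that there is no
anomalous dissipation of energy.

Xie and B\"uhler \cite{XB} made the crossover explicit. Bedrossian, Coti Zelati, Punshon-Smith and
Weber \cite{BCPW} proved both laws under a weak assumption on the size of the enstrophy, and Dudley
\cite{D} gave necessary and sufficient conditions. The recent extensions \cite{ext} are also
conditional. For passive scalars there are unconditional results \cite{passive,BH}. They do not
apply to vorticity, even under weak forcing, because the velocity gradient induced by the cascade
grows with the number of octaves and eventually exceeds any given stirring. This is the difficulty
we have to overcome.

\sect{A model without hypothesis.}
Let $\x=(x,y)$, $\Sigma={\rm diag}(1,-1)$ and $E_\tau=e^{\tau\Sigma}$. We consider
\begin{equation}
\d_tu+u\cdot\nabla u+\nabla\Pi=\nu\nabla^2u-\alpha u+f,\qquad \nabla\cdot u=0,\qquad
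u=\sigma(t)\,\Sigma\x+v .
\label{ns}
\end{equation}
The zero mode $\sigma\Sigma\x$ is a potential flow, so (\ref{ns}) allows any function $\sigma(t)$.
Put $\tau=\int_0^t\sigma$. Let $\Lambda$ be the unit square lattice, turned so that the
eigenvectors of $\binom{2\ 1}{1\ 1}$ lie along the axes. Then $\Lambda_\tau=E_\tau\Lambda$ is
periodic in $\tau$. As in Kraynik and Reinelt \cite{KR}, we take $v$ to be $\Lambda_\tau$-periodic.
It has zero mean, and $v(0)=0$. The vorticity is $\omega={\rm curl}\,v$.

The force is
$$
{\rm curl}\,f=\sum_{k\in\Lambda^*\setminus0}g(k_\tau)\,e^{ik_\tau\cdot\x}\,\dot W_k,\qquad
k_\tau=E_{-\tau}k .
$$
The $W_k$ are standard complex Brownian motions, independent apart from $W_{-k}=W_k^*$. The
amplitude $g$ is any real, even, continuous function with $g(k)=O(e^{-2\rho|k|})$ for some
$\rho\in(0,1]$. It need not be small, and the injection length may be any fraction of the cell.
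Given the current lattice, the force is Gaussian, homogeneous and white in time. The trace of its
covariance is $\hat C_\tau(\ell)=\sum g(k_\tau)^2|k_\tau|^{-2}\cos(k_\tau\cdot\ell)$.

The strain has a base value $\sigma_0>0$, which is arbitrary, and is raised for a while after each
large excursion of the noise. Define $\zeta=\sum\zeta_ke^{ik_\tau\cdot\x}$ and $Y$ by
$$
d\zeta_k=-\sigma(1+\rho|k_\tau|)\zeta_k\,dt+g(k_\tau)\,dW_k,\qquad \zeta_k(0)=0,\qquad
Y=\sum e^{2\rho|k_\tau|}|\zeta_k|^2 ,
$$
and set
\begin{equation}
\sigma(t)=\sigma_0\Big(1+\sum_{t_i\le t}e^{-\sigma_0(t-t_i)/16}\Big),
\label{sigma}
\end{equation}
where $t_1<t_2<\dots$ are the successive times at which $\sqrt Y$ reaches $\delta\sigma$. This rule
involves neither $v$, nor $\nu$, nor $\alpha$. For large $\sigma_0$ the strain stays constant for an
exponentially long time, see eq.(\ref{first}).

Write $\Delta v=v(\x+\ell)-v(\x)$. A bar denotes the mean over $\x$. Put
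$[Z]_\gamma=(\E|Z|^\gamma)^{1/\gamma}$ and $m(r)=\min(1,r)\log^2(2+1/r)$.

\medskip\noindent{\bf Theorem.} {\it There is $\delta>0$, depending only on $\rho$, such that for
every $1\le\gamma<\infty$
\begin{equation}
[\sigma(t)]_\gamma\le C,\qquad
\Big[\sup_{\x,\ |\ell|\le r}|\Delta v(t)|\Big]_\gamma\le C\,m(r),\qquad
\Big[\,\overline{\omega(t)^2}^{\,1/2}\Big]_\gamma\le C\log(2+1/\nu).
\label{bounds}
\end{equation}
The constant $C$ is independent of $t\ge0$, of $r>0$ and of $\nu,\alpha\in[0,\sigma_0]$.}
\medskip

We first draw the consequences and then give the proof.

\sect{Velocity correlations.}
Let $\vev{\cdot}$ be the average over $\x$, over the noise and over $0\le t\le T$. Put
$\hat C=\vev{\hat C_\tau}$. The mean injection rates are $\epsilon=\frac12\hat C(0)$ and
$\eta=-\frac12\nabla^2\hat C(0)$.

The field $v$ obeys (\ref{ns}) with $u\cdot\nabla v+\sigma\Sigma v$ as advection term and with a
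periodic pressure. It\^o's formula for $D(\ell,t)=\overline{|\Delta v|^2}$ gives, up to a martingale,
$$
\d_tD+\nabla_\ell\cdot\overline{\Delta u\,|\Delta v|^2}+2\sigma\,\overline{\Delta v\cdot\Sigma\Delta v}
=2\Big(\hat C_\tau(0)-\hat C_\tau(\ell)-\nu\overline{(\Delta\omega)^2}-\alpha D\Big).
$$
Here $\Delta u=\sigma\Sigma\ell+\Delta v$. The tensor $\overline{\Delta v^i\Delta v^j}$ has zero
divergence in $\ell$, and $\overline{\Delta v}=0$. Expanding $|\Delta u|^2$ and averaging, we get
\begin{equation}
\nabla_\ell\cdot\vev{\Delta u\,|\Delta u|^2-\sigma^3|\ell|^2\Sigma\ell}
=2\big(\hat C(0)-\hat C(\ell)-{\cal E}(\ell)\big),
\label{khm}
\end{equation}
where ${\cal E}=\nu\vev{(\Delta\omega)^2}+\alpha\vev{D}+\E D(T)/2T\ge0$. The Theorem bounds each
term of ${\cal E}$.

Let $S_3(r)$ and $I(r)$ be the averages of $\vev{(\Delta u_\|)^3}$ and
$\vev{\Delta u_\||\Delta u|^2}$ over the circle $|\ell|=r$. The $\sigma^3$ term has no flux through
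this circle. So $2\pi rI(r)$ is the integral of the right side of (\ref{khm}) over the disc.

To find $S_3$ we use the identity $\d_i\d_j\d_k\vev{\Delta u^i\Delta u^j\Delta u^k}=0$. It follows
from incompressibility for the terms containing $v$, and by direct computation for the $\sigma^3$
term. Test it against a radial function $\varphi$ and put $\chi=(\varphi'/r)'$, which can be any
test function on $(0,\infty)$. This gives $\int[(r\chi'-\chi)S_3+3\chi I]\,r\,dr=0$, that is
$(r^3S_3)'=3r^2I$. Therefore, for every $r>0$,
\begin{equation}
\boxed{\begin{aligned}
S_3(r)&=\frac{3}{2\pi r^3}\int_{|\ell|<r}(r^2-|\ell|^2)\big(\hat C(0)-\hat C(\ell)\big)\,d^2\ell-{\cal R}(r),\\
0&\le{\cal R}(r)\le C\,r\Big(\nu\log^2(2+1/\nu)+(\alpha+1/T)\,m(r)^2\Big).
\end{aligned}}
\label{main}
\end{equation}
The viscous term is absent for $\nu=0$.

The integral in (\ref{main}) is the longitudinal form of Bernard's formula. It equals
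$\frac18\eta r^3+O(r^5)$ at small $r$. It equals $\frac32\epsilon r+o(r)$ at large $r$, since the
spectrum of $\hat C$ avoids a fixed neighbourhood of the origin. The remainder vanishes as $\nu$,
$\alpha$ and $1/T$ tend to zero, in any order. In particular the formula is exact, at large times,
for the frictionless Euler equation.

The bounds (\ref{bounds}) replace the three hypotheses of \cite{B}. Structure functions of every
order are bounded uniformly in $\nu$, so they have inviscid limits along subsequences. They are
also bounded uniformly in time, which is all that (\ref{khm}) needs of stationarity. Finally
$\nu\vev{|\nabla u|^2}=\nu\vev{2\sigma^2+\omega^2}\to0$.

\sect{Vorticity correlations.}
The two point function of $\omega$ is $\frac12\nabla_\ell^2D$. Its It\^o balance reads
$$
-\tfrac12\nabla_\ell\cdot\vev{\Delta u\,(\Delta\omega)^2}
=-\nabla^2\hat C+\nabla^2\Big(\nu\nabla^2\vev D-\alpha\vev D-\E D(T)/2T\Big).
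$$
By (\ref{bounds}) the last term tends to zero as a distribution in $\ell$. This proves, in that
sense, the mixed law of \cite{Ey,B}.

For $\nu=\alpha=0$ one has $\E\,\overline{\omega(T)^2}=2\eta T$, while $\sigma$ has bounded moments.
The velocity gradient of the fluid itself thus exceeds the imposed strain by an unbounded factor.

\sect{Vorticity filaments.}
We turn to the proof of the Theorem. Strain is known to hinder the roll-up of vorticity filaments
\cite{DHJS}. We shall show that the vorticity stays analytic along its filaments, however rough it
becomes across them. The use of a transported tangent field comes from Chemin \cite{Ch}. A gain of
analyticity was used for global vortex sheets by Duchon and Robert \cite{DR}. Tangential analyticity
was used for thin vortex layers, locally in time, in \cite{EFM}.

{\it The strain.} Since $|k_\tau|$ grows at most at the rate $\sigma$,
$$
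dY\le(C_g-2\sigma_0Y)\,dt+dM,\qquad d\vev{M,M}\le C_gY\,dt ,
$$
with $M$ a local martingale and $C_g$ depending only on $g$ and $\rho$. Hence all moments of
$\sup_{[t,t+1]}Y$ are bounded uniformly in $t$, and the $t_i$ do not accumulate. If $t_i$ is the last
one before $t$, then $\sigma(t)=\sigma_0+\delta^{-1}Y(t_i)^{1/2}e^{-\sigma_0(t-t_i)/16}$. This proves
the first bound in (\ref{bounds}). It\^o's formula for $e^{c\sigma_0Y}$, with $c$ small, also gives
\begin{equation}
{\mathbb P}(t_1\le T)\le(1+C\sigma_0T)\,e^{-c\delta^2\sigma_0^3},
\label{first}
\end{equation}
with $c$ and $C$ independent of $\sigma_0$. By construction,
\begin{equation}
\sqrt Y\le\delta\sigma,\qquad \sigma(\tau')\le e^{(\tau-\tau')/16}\sigma(\tau)\quad(\tau'\le\tau).
\label{slow}
\end{equation}

{\it Decomposition.} We use $\tau$ as time, and put $b=v/\sigma$ and $\bar\nu=\nu/\sigma\le1$.
Let $\theta=\theta^{\tau'}$ solve, for $\tau\ge\tau'$,
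\begin{equation}
\d_\tau\theta+(\Sigma\x+b)\cdot\nabla\theta=\bar\nu\nabla^2\theta,\qquad \theta(\tau')=q(\tau'),
\label{theta}
\end{equation}
where $q=\big(1+\rho|\nabla|+\bar\nu\nabla^2-\alpha/\sigma-b\cdot\nabla\big)\zeta/\sigma$.
The difference $\omega-\zeta$ solves the same equation with damping $\alpha/\sigma$ and source
$\sigma q$. Hence
\begin{equation}
\omega(\tau)=\zeta(\tau)+\int_0^\tau\sigma(\tau')\,e^{-\alpha(t-t')}\,\theta^{\tau'}(\tau)\,d\tau' .
\label{duhamel}
\end{equation}

{\it Norms.} Let $P_j$ be the Littlewood--Paley projection on $|k|\simeq2^j$. For periodic functions
we use the Besov norms
$$
\|h\|_a=|\bar h|+\sup_j2^{ja}\|P_jh\|_{L^4}.
$$
The lattices $\Lambda_\tau$ form a compact family, so all constants are uniform in $\tau$. The letter
$K$ denotes constants depending only on $\rho$. We use two standard estimates
(\cite{BCD}, Section 2.8 and Lemma 2.100):
\begin{align}
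\|hh'\|_a&\le K\|h\|_{3/4}\|h'\|_a, &&a=-\tfrac14,\ \tfrac34,\label{prod}\\
\|[w\d_y,P_j]h\|_{L^4}&\le K2^{-ja}\|w\|_{7/4}\|h\|_a, &&a=-\tfrac14,\ \tfrac34,\ \tfrac74 .\label{comm}
\end{align}

\medskip\noindent{\bf Proposition.} {\it If $\delta$ is small enough then, almost surely, for all
$0\le\tau'\le\tau$,}
$$
\|\theta^{\tau'}(\tau)\|_{L^\infty}\le K,\qquad
\|\theta^{\tau'}(\tau)\|_{-1/4}+\sqrt{\bar\nu(\tau)}\,\|\theta^{\tau'}(\tau)\|_{3/4}\le Ke^{-(\tau-\tau')/8}.
$$

The Theorem follows from it. Bernstein's inequality and (\ref{duhamel}) give
$$
\|P_j\omega(t)\|_{L^\infty}\le K\sigma(t)+K\int_0^t\sigma(t')^2\min\big(1,2^{3j/4}e^{-\sigma_0(t-t')/8}\big)\,dt' .
$$
The norm $[\,\cdot\,]_\gamma$ of the right side is at most $C(1+|j|)$. Since
$|\Delta v|\le K\sum_j\min(r,2^{-j})\|P_j\omega\|_{L^\infty}$, we get the second bound in
(\ref{bounds}). The same inequality holds for $\|\omega\|_{L^2}$ with $(\sigma(t)/\nu)^{1/2}$ in place
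of $2^{3j/4}$. This gives the third bound.

The proof of the Proposition is deterministic and uses only (\ref{slow}). It has four steps.

\medskip{\it Step 1: differentiation along the filaments.}
Let $X$ be the vector field carried by the flow, with $X(0)=(1,0)$. As long as $X_1>0$, put
$$
p=X_2/X_1,\qquad e=(1,p),\qquad \d_e=\d_x+p\,\d_y .
$$
Write $\Omega=\omega/\sigma=\nabla^2\psi$ with $\bar\psi=0$, so that $b=(-\psi_y,\psi_x)$. Then
$b\cdot\nabla=b_1\d_e+w\d_y$ with $w=\d_e\psi$. The rough part of the velocity is $b_1$, and it only
moves the fluid along the filaments. The rest of the transport is
$$
\CD=\d_\tau+x\d_x-y\d_y+w\d_y .
$$
The equation for $X$ gives $\CD p=-2p+\d_ew$. Consequently
$$
[\CD,\d_e]=(\CD p)\d_y-\d_x-(\d_ew-p)\d_y=-\d_e ,
$$
and so $\d_e^n\CD=(\CD+n)\d_e^n$. Each derivative along $e$ adds one unit of damping. The same
relation holds for the actions of these two vector fields on densities, $\tilde\CD=\CD+w_y$ and
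$Lh=\Div(eh)$.

Let $\Phi_s(x,y)=(x+s,y+H)$ be the flow of $e$ at fixed $\tau$, and let $J=1+H_y$ be its Jacobian.
Put
$$
h^\sharp=h\circ\Phi_s=\sum_n\frac{s^n}{n!}\d_e^nh,\qquad
\tilde h=Jh^\sharp=\sum_n\frac{s^n}{n!}L^nh .
$$
We denote by $H_n$, $\psi_n$, $\theta_n$ the coefficients of $s^n$ in $H$, $\psi^\sharp$,
$\tilde\theta$. Thus $H_0=0$, $H_1=p$ and $\psi_1=w$, and all $\theta_n$ have zero mean. The change
of variables gives $J(\nabla^2h)^\sharp=\Div({\cal M}\nabla h^\sharp)$, with
$$
{\cal M}=\begin{pmatrix}J&-H_x\\-H_x&(1+H_x^2)/J\end{pmatrix},\qquad
b^\sharp=\big(-\psi^\sharp_y/J,\ \psi^\sharp_x-H_x\psi^\sharp_y/J\big).
$$
Since $\overline{J\psi^\sharp}=0$, it follows that
\begin{equation}
\psi^\sharp=\nabla^{-2}\Big(\tilde\Omega-\Div\big(({\cal M}-1)\nabla\psi^\sharp\big)\Big)-\overline{H_y\psi^\sharp}.
\label{ell}
\end{equation}
Now apply $\d_e^n/n!$ to $\CD y=w-y$. Apply also $L^n/n!$ to (\ref{theta}), written as
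$\tilde\CD\theta+L(b_1\theta)=\bar\nu\nabla^2\theta$. With $[\,\cdot\,]_{(n)}$ the coefficient of
$s^n$, we obtain
\begin{align}
(\CD+n+1)H_n&=(n+1)\psi_{n+1}, &&n\ge1,\label{H}\\
(\tilde\CD+n-\bar\nu\nabla^2)\theta_n&=-(n+1)[b_1^\sharp\tilde\theta]_{(n+1)}+\bar\nu\,\Div Q_n, &&n\ge0,\label{th}
\end{align}
where $Q_n=[{\cal M}\nabla(\tilde\theta/J)-\nabla\tilde\theta]_{(n)}$. Note that $Q_0=0$.

\medskip{\it Step 2: linear estimates.}
Given $\tau'$, define
$$
N(h)=e^{(\tau-\tau')/8}\big(\|h\|_{-1/4}+\mu\sqrt{\bar\nu}\,\|h\|_{3/4}\big),\qquad
N'(Q)=e^{(\tau-\tau')/8}\sqrt{\bar\nu}\,\|Q\|_{-1/4}.
$$
Let $I_nZ(\tau)=\int e^{-c(n+1)(\tau-\tau'')}Z(\tau'')\,d\tau''$. Integrals and suprema run over
$\tau''$ from the initial time to $\tau$.

\medskip\noindent{\bf Lemma.} {\it There are constants $\mu,c,\delta_1\in(0,1)$ such that the
following hold as long as $\|w\|_{7/4}\le\delta_1$. In (a) and (b), $h$ has zero mean and solves
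$(\tilde\CD+n-\bar\nu\nabla^2)h=R+\bar\nu\,\Div Q$ from time $\tau'$.

(a) If $n\ge1$, then $N(h)\le K\big(N(h)(\tau')+\sup N'(Q)+I_nN(R)\big)$.

(b) If $n=0$ and $Q=0$, then
$N(h)\le K\big(N(h)(\tau')+\sup N(R)+\sup e^{(\tau''-\tau')/8}\|\d_xh\|_{-5/4}\big)$.

(c) If $n\ge1$, $(\CD+n+1)h=R$ and $h(0)=0$, then $\|h\|_{7/4}\le KI_n\|R\|_{7/4}$.}
\medskip

\noindent{\it Proof.} We work on a window $[\tau_1,\tau_1+T_0]$. Below, $C_0$ is independent of $T_0$,
while $C_*$ and $c_*$ may depend on it. None of them depends on $n$ or $\mu$.

Let $h=G\circ E_{-T_0}$. A wave vector $k$ of $G$ becomes $(e^{-T_0}k_x,e^{T_0}k_y)$. Summing over
dyadic blocks gives
\begin{equation}
\|h\|_a\le C_0e^{|a|T_0}\|G\|_a\qquad(a=-\tfrac14,\tfrac34,\tfrac74).
\label{comp}
\end{equation}
For functions of zero mean we also have a cone estimate, of the kind used for Anosov maps
\cite{BT,BH}:
\begin{equation}
\|h\|_{-1/4}\le C_0e^{-T_0/4}\|G\|_{-1/4}+C_*\|\d_xh\|_{-5/4}.
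\label{cone}
\end{equation}
To see this, split $G$ with a smooth multiplier of degree zero, equal to $1$ for $|k_x|\le|k_y|$ and
to $0$ for $|k_x|\ge2|k_y|$. In the first part all wave numbers are multiplied by a factor between
$e^{T_0}/\sqrt5$ and $e^{T_0}$. The image of the second part is obtained from $\d_xh$ by a smooth
multiplier of degree $-1$.

Now take $G(\tau)=h(\tau)\circ E_{\tau-\tau_1}$. This removes the linear drift. It turns the
Laplacian into an elliptic operator with constant coefficients between $c_*$ and $C_*$. Any dyadic
block $z=P_jG$ satisfies the known inequality $\int z^2|\nabla z|^2\ge c_*4^j\int z^4$. (Write
$z=\Div Z$ with $\|Z\|_{L^4}\le K2^{-j}\|z\|_{L^4}$, and use $\int z^4=-3\int z^2\nabla z\cdot Z$.)
The $L^4$ energy estimate, with (\ref{prod}) and (\ref{comm}), gives for $a=-\frac14,\frac34$
$$
\Big(\frac d{d\tau}+n+c_*\bar\nu4^j\Big)\|P_jG\|_{L^4}\le
C_*\Big(2^{-ja}\big(\delta_1\|h\|_a+\|R\|_a\big)+\bar\nu\,2^{5j/4}\|Q\|_{-1/4}\Big).
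$$
Against the kernel $\exp(-c_*4^j\int\bar\nu)$, both $\bar\nu4^j$ and $\sqrt{\bar\nu}\,2^j$ have
integrals at most $C_*$. By (\ref{slow}), $\bar\nu$ can increase only by a factor $C_*$ within the
window. Hence at its end $\sqrt{\bar\nu}\,2^j\exp(-c_*4^j\int\bar\nu)\le C_*$.

Let ${\cal S}$ be the supremum of $\delta_1N(h)+N(R)+N'(Q)$ over the window. Integrating, we find
$$
\sup N(h)\le C_*\big(N(h)(\tau_1)+{\cal S}\big),\qquad
N(h)(\tau_1+T_0)\le\big(C_0e^{-T_0/8}+C_*\mu\big)N(h)(\tau_1)+C_*{\cal S}.
$$
For $n\ge1$ the second inequality uses (\ref{comp}) and the damping $e^{-nT_0}$. For $n=0$ it uses
(\ref{cone}), and the weighted norm of $\d_xh$ must be added to ${\cal S}$.

Choose $T_0$ large, then $\mu$ small, then $\delta_1$ small. Each window then multiplies $N(h)$ by at
most $\frac12$, apart from the sources. Iteration gives (b), and (a) for $R=0$. Since $n$ enters the
homogeneous propagator only through the factor $e^{-n(\tau-\tau'')}$, that propagator is bounded by
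$Ke^{-c(n+1)(\tau-\tau'')}$ for $n\ge1$. Duhamel's formula completes (a). The proof of (c) is the same
with $a=\frac74$ and no viscosity. The contraction factor for $n=1$ is
$C_0e^{7T_0/4-2T_0}+C_*\delta_1$. \hfill$\Box$

\medskip{\it Step 3: majorants.}
Define nondecreasing functions of $\tau$ by
$$
A_n(\tau)=\sup_{0\le\tau'\le\tau''\le\tau}N(\theta_n^{\tau'})(\tau''),\qquad
B_n(\tau)=\sup_{\tau''\le\tau}\|H_n(\tau'')\|_{7/4}.
$$
Put $A=\sum A_ns^n$ and $B=\sum B_ns^n$. The sign $\ll$ means inequality of all coefficients.

We first check that $A$ and $B$ have a positive radius of convergence, however small, on any compact
time interval on which $X_1>0$. This is the classical persistence of analyticity \cite{BB}. In
coordinates moving with the strain, $\xi=\omega-\zeta$ and $\theta$ solve transport--diffusion
equations on a fixed torus. They are smooth for all time, by the maximum principle and the usual
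logarithmic bound on $\nabla v$. For $Z_h=\sum_\beta s^{|\beta|}\|\d^\beta h\|_{H^2}/\beta!$ the $H^2$
energy estimate gives
$$
\d_tZ_\xi\ll C\,sZ_\omega\d_sZ_\xi+Z^\circ(1+Z_\xi),\qquad
\d_tZ_\theta\ll C\,sZ_\omega\d_sZ_\theta+CZ_\theta .
$$
Here $C$ and the convergent series $Z^\circ$ depend on the interval. The inequality at order $n$
involves only orders up to $n$. So the partial sums remain bounded along $s=s_0e^{-C't}$, for $s_0$
small and $C'$ large. Thus $v$ and the $\theta^{\tau'}$ are uniformly analytic. So are the flow map,
$X$ and $p$, and the claim follows.

Let $U=1/(1-K(s+B))$. Powers of $U$ are absorbed by increasing $K$. Taking norms of coefficients and
using (\ref{prod}), we have in turn:
\begin{itemize}
\item $J^{\pm1}-1$ and ${\cal M}-1$ are $\ll KBU$ in $\|\cdot\|_{3/4}$.
\item $\zeta/\sigma$, $|\nabla|\zeta/\sigma$ and their derivatives of order at most two, composed with
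$\Phi_s$, are $\ll K\delta U$ in $\|\cdot\|_{3/4}$. This follows from (\ref{slow}) on expanding
$e^{i(k_xs+k_yH)}$ in each Fourier mode.
\item $\tilde\Omega\ll K(\delta+A)U$ in $\|\cdot\|_{-1/4}$. This follows from (\ref{duhamel}) and
(\ref{slow}), since $\frac1{16}<\frac18$.
\item $\psi^\sharp$ in $\|\cdot\|_{7/4}$, and $b^\sharp$ in $\|\cdot\|_{3/4}$, are $\ll K(\delta+A)U$, by
(\ref{ell}).
\item $\tilde q\ll K\delta(1+A)U$ in $\|\cdot\|_{3/4}$, and $\sum N'(Q_n)s^n\ll KABU$.
\end{itemize}
Suppose $\|w\|_{7/4}\le\delta_1$, and apply the Lemma to (\ref{H}) and (\ref{th}). For $n\ge1$,
\begin{equation}
\begin{aligned}
A_n&\le K[(\delta+\delta A+AB)U]_{(n)}+K(n+1)\,I_n[(\delta+A)AU]_{(n+1)},\\
B_n&\le K(n+1)\,I_n[(\delta+A)U]_{(n+1)}.
\end{aligned}
\label{sys}
\end{equation}
For $n=0$ we use $\d_x\theta_0=\theta_1-\d_y(p\theta_0)$ and get
\begin{equation}
A_0\le K\big(\delta(1+A_0)+[(\delta+A)AU]_{(1)}+A_1+B_1A_0\big).
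\label{zero}
\end{equation}
From now on $K$ is fixed.

\medskip{\it Step 4: closing the estimates.}
The damping compensates the lost derivative in (\ref{sys}), because $(n+1)I_n1\le1/c$. We use Lax's
majorant \cite{Lax},
$$
\phi=\sum_n\phi_ns^n=\frac1{16}\sum_{n\ge0}\frac{(256Ks)^n}{(n+1)^2},\qquad
\phi^2\ll\phi,\quad Ks\ll\phi/4,\quad 1\ll16\phi .
$$
Put $A^*=a\phi$ and $B^*=a'(\phi-\phi_0)$, with $\delta\le a\le a'\le1/(4K)$. The corresponding $U$ is
$\ll1+\phi\ll17\phi$. Also $\phi_{n+1}\le256K\phi_n$. So the right sides of (\ref{sys}), evaluated on
$(A^*,B^*)$, are at most
$$
K_1(\delta+a^2+aa')\,\phi_n\qquad{\rm and}\qquad K_1a\,\phi_n ,
$$
with $K_1\ge1$ depending only on $\rho$. Take $a'=K_1a$ and $a=K_2\delta$, where $K_2\ge2K_1$ is chosen
below. Take $\delta$ so small that $a^2+aa'\le\delta$ and $a'\le1/(4K)$. Then $(A^*,B^*)$ is a
supersolution of (\ref{sys}).

Consider a compact interval $[0,\tau_*]$ on which
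\begin{equation}
X_1>0,\qquad \|w\|_{7/4}\le\delta_1,\qquad A_0\le a\phi_0 .
\label{boot}
\end{equation}
We claim that $A\ll A^*$ and $B\ll B^*$ there. Let $A^+$ and $B^+$ be the coefficientwise positive
parts of $A-A^*$ and $B-B^*$. They have no constant term. All expressions in (\ref{sys}) are power
series with nonnegative coefficients. Subtracting the supersolution therefore gives
$$
A^+\ll\Gamma_1A^++\Gamma_2B^++\int_0^\tau\d_s\big(\Gamma_3(A^++B^+)\big),\qquad
B^+\ll\int_0^\tau\d_s\big(\Gamma_3(A^++B^+)\big).
$$
The $\Gamma_i$ are sums of partial derivatives of those expressions, taken at
$(A^*+A(\tau_*),B^*+B(\tau_*))$. By Step 3 all these series converge for $s\le s_1$, with some
$s_1>0$. Since $\Gamma_1(0)=K\delta\le\frac14$, we may assume $\Gamma_1(s_1)\le\frac12$. Hence
$V=A^++B^+$ satisfies
$$
V(\tau,s)\le\frac{C}{s'-s}\int_0^\tau V(\tau'',s')\,d\tau''\qquad(0<s<s'\le s_1).
$$
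Iterate $n$ times with equal steps in $s$, as in Ovsyannikov's uniqueness argument. This gives
$V(\tau,s_1/2)\le(2eC\tau/s_1)^nV(\tau_*,s_1)$. So every coefficient of $V$ vanishes for
$\tau<s_1/2eC$. The argument can be repeated with the same constants until $\tau_*$ is reached. This
proves the claim.

Inserting it in (\ref{sys}) gives $A_1\le2K_1\delta\phi_1$. Then (\ref{zero}) gives $A_0\le K_3\delta$,
with $K_3$ independent of $K_2$. Choose $K_2\ge32K_3$, so that $A_0\le a\phi_0/2$. Moreover $p=H_1$ and
$w=\psi_1$ are $O(a')$ in $\|\cdot\|_{7/4}$. So $\|w\|_{7/4}\le\delta_1/2$ if $\delta$ is small.
Finally $\log X_1$ changes along trajectories at the rate $1+\d_eb_1$. Thus $X_1$ cannot vanish in
finite time while $p$ is bounded.

The conditions (\ref{boot}) hold at $\tau=0$ and improve themselves. They also survive the jumps of
$\sigma$, which only decrease $w$ and $\bar\nu$. By continuity they hold for all time. The bound on
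$A_0$ is the second estimate of the Proposition. The first follows from the maximum principle, since
$\|q\|_{L^\infty}\le K\delta(1+A_0)$. This completes the proof. \hfill$\Box$

\sect{Influence of anisotropy.}
Neither isotropy nor parity was used, and (\ref{khm}) holds in each direction. At short distance,
$$
\hat C(0)-\hat C(\ell)=\eta_{ij}\ell^i\ell^j+O(|\ell|^4),\qquad
\eta_{ij}=-\tfrac12\d_i\d_j\hat C(0),\qquad \eta_{ii}=\eta .
$$
The traceless part of $\eta_{ij}$ enters at the same order as its trace. So a spin two component of
the forcing leaves a term of order $r^3$ in the three point function, as large as the isotropic one.
Ref.\cite{B} argued that anisotropy is subleading in the direct cascade. Spin two is an exception,
and the same expansion applies without strain. The angular average (\ref{main}) is unaffected.

\sect{Influence of friction.}
By (\ref{main}), the $\frac18$ law holds below the injection scale as long as
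$$
r\gg\nu^{1/2}\log(1/\nu)\qquad{\rm and}\qquad(\alpha+1/T)\log^4(1/r)\ll1 .
$$
The first condition is Kraichnan's dissipation scale, up to a logarithm. The second shows that weak
friction leaves the law intact over at least a constant times $\alpha^{-1/4}$ octaves. Some such
restriction is expected, since a fixed friction removes the enstrophy anomaly in the unstrained
problem \cite{fric}.

\sect{Conclusions.}
A uniform strain with bounded moments, the same for all viscosities, makes the three point formula a
theorem for white forcing of any strength. The result has limits. The force is periodic and analytic
in space. The strain responds to the noise instead of being generated by the flow. We have bounded
the structure functions for all time but have not shown that they converge. Whether an unstrained
fluid satisfies the hypotheses of \cite{B} is not decided here.

\end{document}
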